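# A short construction of an invariant set in energy space for the supercritical NLS on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that the ground states of the mass supercritical NLS on the line lie in an invariant set of even $H^1$ functions which contains a graph of codimension one and consists of solutions that scatter to ground states. We give a short, self-contained proof. It uses one Darboux transformation, estimates for the free Schrödinger group, the conservation laws and the connectedness of an interval.

## §1 Introduction

This note concerns the equation
$$iu_t+u_{xx}+|u|^{p-1}u=0,\qquad u(t,-x)=u(t,x),\qquad 5<p<\infty, \tag{1.1}$$
in the space $H^1_r$ of even functions in $H^1(\mathbb R,\mathbb C)$. It has the standing waves $e^{i\omega t+i\gamma}\phi_\omega$, where
$$\phi_\omega(x)=\omega^{\frac1{p-1}}Q(\sqrt\omega\,x),\qquad Q(x)=\big(\tfrac{p+1}2\big)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\big(\tfrac{p-1}2x\big).$$
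Put $G=\{e^{i\gamma}\phi_\omega:\omega>0,\ \gamma\in\mathbb R\}$ and $\langle u,v\rangle=\operatorname{Re}\int u\bar v\,dx$. As long as a solution is near $G$, it has the canonical decomposition
$$u(t)=e^{i\theta(t)}\big(\phi_{\omega(t)}+r(t)\big),\qquad \theta(t)=\int_0^t\omega(s)\,ds+\gamma(t), \tag{1.2}$$
determined by the conditions
$$\langle r,\phi_\omega\rangle=\langle r,i\partial_\omega\phi_\omega\rangle=0. \tag{1.3}$$
We reprove the main result of [C1].

**Theorem 1.1 (Cuccagna).** *There is a set $X\subset H^1_r$ with the following properties.*

- *$X$ contains $G$.*
- *The flow of (1.1) leaves $X$ invariant.*
- *Every $g_0\in G$ has a neighborhood $U$ in $H^1_r$ such that $X\cap U$ contains the graph of a real function, defined near $g_0$ on a closed real hyperplane through $g_0$.*
- *Let $g_0=e^{i\gamma_0}\phi_{\omega_0}$. There are $C,\epsilon_0>0$, depending only on $\omega_0$, for which the following holds. If $u_0\in X$ and $\|u_0-g_0\|_{H^1}<\epsilon<\epsilon_0$, then the solution exists, lies in $X$ and has the form (1.2)–(1.3) for all $t\ge0$, with*
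$$\|r(t)\|_{H^1}+\|r\|_{L^4(\mathbb R_+,L^\infty)}+|(\omega(t),\gamma(t))-(\omega_0,\gamma_0)|<C\epsilon. \tag{1.4}$$
*Moreover $(\omega(t),\gamma(t))$ converges as $t\to+\infty$, and some $r_\infty\in H^1_r$ with $\|r_\infty\|_{H^1}<C\epsilon$ satisfies*
$$\lim_{t\to+\infty}\|e^{i\theta(t)}r(t)-e^{it\partial_x^2}r_\infty\|_{H^1}=0. \tag{1.5}$$

*Remark.* As in [C1], invariance refers to $t\ge0$, and no continuity of the graph is asserted. The conditions (1.3) and the hyperplane are the same as there.

Theorem 1.1 followed the stable manifolds of Schlag [S] and Krieger and Schlag [KS], which require decaying data. Its proof in [C1], the only one we know, rests on Strichartz and smoothing estimates for the nonselfadjoint linearization. These are derived in [C2] from the Jost solutions and dispersive estimates of [KS]. That proof also uses wave operators, projections on the two halves of the continuous spectrum, and a contraction nested in a Schauder argument. Beceanu [B] and Nakanishi and Schlag [NS] later obtained stronger results in $\mathbb R^3$. There the free group has integrable local decay, which fails for even functions on the line.

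We replace the machinery of [C1, C2, KS] by three steps.

1. We estimate $w=Q(r/Q)_x$ instead of $r$. This removes the generalized kernel, turns $H^1$ into $L^2$, and turns even functions into odd ones. On odd functions the *free* group decays locally like $t^{-3/2}$.
2. Our linear estimate on $[0,T]$ has $\|w(T)\|_{L^2}$ on its right side. It therefore involves only real frequencies, and holds without any spectral projection in spite of the unstable eigenvalue.
3. The conservation laws and a shooting argument produce solutions that stay near $G$, and they bound $\|w(T)\|_{L^2}$. No fixed point problem has to be solved.

Several ideas are borrowed.

- The factorization of the linearized NLS is in [CGNT]. Darboux transformations are used for asymptotic stability in [KMM, Ma, LS].
- Smoothing by Fourier transform in time goes back to Kato [Ka], and its use with Strichartz estimates on the line to Mizumachi [Mi]. The comparison of Duhamel operators that absorbs the variable frequency is Beceanu's [B]. A Fredholm argument also replaces Jost solutions in [CDM], for the BBM equation.
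- Section 4 follows the cone, energy and bisection arguments of [BJ, NS, N, KMM].
- The conclusion of Lemma 2.4 is known from [KS], which builds on Perelman [P]. More general results on embedded eigenvalues, proved by ODE methods, are in [CGP, LY, Ki]. We include a short proof without claiming novelty for it.

**Notation.** We write $\langle x\rangle=(1+x^2)^{1/2}$, $\|u\|_{H^{k,s}}=\|\langle x\rangle^su\|_{H^k}$ and $L^{2,s}=H^{0,s}$. Constants in $\lesssim$ and $\approx$ depend only on $p$. We regard $f(u)=|u|^{p-1}u$ as a $C^4$ map of $\mathbb R^2$.

Besides textbook functional analysis, we use only the following facts.

**(A)** [Caz] Equation (1.1) is locally well posed in $H^1$, with continuous dependence on the data. Solutions continue while their $H^1$ norm is bounded. They conserve $\|u\|_{L^2}$ and $E(u)=\frac12\|u\|_{H^1}^2-\frac1{p+1}\int|u|^{p+1}$.

**(B)** [Caz; RS, Theorem IX.31] For $h\in L^2$ we have $\|e^{it\partial_x^2}h\|_{L^4_tL^\infty_x}\lesssim\|h\|_{L^2}$, and
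$$e^{it\partial_x^2}h=(2it)^{-1/2}e^{ix^2/4t}\,\hat h(x/2t)+o_{L^2}(1)\qquad(t\to+\infty). \tag{1.6}$$

**(C)** [CK] If $g\mapsto\int k(t,s)g(s)\,ds$ is bounded from a Banach valued $L^{q_1}$ to a Banach valued $L^{q_2}$, with $q_1<q_2$, then so is $g\mapsto\int_{s<t}k(t,s)g(s)\,ds$.

**(D)** [CL, Chapter 3, Theorem 8.1] Let the constant matrix $A$ have distinct eigenvalues $\nu_j$ with eigenvectors $e_j$, and let $B(x)$ be continuous and integrable on $[0,\infty)$. Then $y'=(A+B)y$ has a basis of solutions of the form $e^{\nu_jx}(e_j+o(1))$ as $x\to+\infty$.

## §2 Linearization and spectral properties

Set $\sigma=\frac{p-1}2>2$ and
$$V=Q^{p-1}=(\sigma+1)\operatorname{sech}^2(\sigma x),\qquad \Lambda=\partial_\omega\phi_\omega|_{\omega=1}=\tfrac1{p-1}Q+\tfrac12xQ'.$$
The linearization at $Q$ is $ir_t=\mathcal Lr$, where for real $a,b$
$$\mathcal L(a+ib)=L_+a+iL_-b,\qquad L_+=-\partial_x^2+1-pV,\qquad L_-=-\partial_x^2+1-V.$$
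The Darboux transformation is $S=Q\partial_xQ^{-1}=\partial_x+\tanh(\sigma x)$. It satisfies
$$\ker S=\mathbb CQ,\qquad S^*S=L_-,\qquad SS^*=-\partial_x^2+1+\tfrac{p-3}{p+1}V. \tag{2.1}$$
We have $L_+Q'=0$, $L_+\Lambda=-Q$ and $L_+Q=-(p-1)Q^p$. Put
$$\zeta=Q+2xQ'=-S^*(xQ)=4\Lambda+\tfrac{p-5}{p-1}Q.$$
Then
$$\langle\zeta,Q\rangle=0,\qquad\langle\Lambda,Q\rangle<0,\qquad\langle L_+\zeta,\zeta\rangle=-\tfrac{(p-5)(p-1)}{p+1}\int Q^{p+1}<0. \tag{2.2}$$

To invert $S$, put $Jw=Q\int_0^xQ^{-1}w-cQ$, with $c\in\mathbb C$ chosen so that $\int QJw=0$. Then $SJ=I$, and $J$ maps odd functions to even ones. Since $Q\approx e^{-|x|}$,
$$\Big|Q(x)\int_0^xQ^{-1}w\Big|\lesssim\Big|\int_0^xe^{-|x-y|}|w(y)|\,dy\Big|. \tag{2.3}$$
So $J$ is bounded on $L^2$, $L^{2,-2}$ and $L^\infty$.

**Lemma 2.1.** *Let $r\in H^1_r$ satisfy (1.3) with $\omega$ near $1$, and let $w=Sr$. Then*
$$\|r\|_{H^1}\lesssim\|w\|_{L^2},\qquad\|r\|_{H^{1,-2}}\lesssim\|w\|_{L^{2,-2}},\qquad\|r\|_{L^\infty}\lesssim\|w\|_{L^\infty}.$$
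*Moreover $\operatorname{Re}r=J\operatorname{Re}w+c_1Q$ with $|c_1|\lesssim|\omega-1|\,\|w\|_{L^{2,-2}}$.*

*Proof.* We have $r=Jw+(c_1+ic_2)Q$ with $c_1,c_2$ real. By (1.3),
$$c_1\langle Q,\phi_\omega\rangle=\langle Jw,Q-\phi_\omega\rangle,\qquad c_2\langle Q,\partial_\omega\phi_\omega\rangle=-\langle Jw,i\partial_\omega\phi_\omega\rangle .$$
The coefficients on the left stay away from $0$ by (2.2). This bounds $c_1$, $c_2$ and $r$, and hence $r'=w-\tanh(\sigma x)r$. ∎

The next inequality gives both the coercivity and the spectral gap that we need.

**Lemma 2.2.** *If $y$ is real, even and bounded, $y'\in L^2$ and $\int Vy=0$, then $p\int Vy^2\le\frac58\int y'^2$.*

*Proof.* As a function of $\tau=\tanh(\sigma x)\in(-1,1)$, $y$ is orthogonal to the Legendre polynomials $P_0$ and $P_1$. Since $-((1-\tau^2)P_n')'=n(n+1)P_n$, Bessel's inequality for the $P_n'$ with weight $1-\tau^2$ gives
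$$\int y'^2dx=\sigma\int_{-1}^1(1-\tau^2)y_\tau^2\,d\tau\ge6\sigma\int_{-1}^1y^2d\tau=\frac{6\sigma^2}{\sigma+1}\int Vy^2dx.$$
Finally $p(\sigma+1)=(2\sigma+1)(\sigma+1)\le\frac{15}4\sigma^2$, because $\sigma>2$. ∎

**Lemma 2.3.** *There are $\mu>0$, a unit vector $Y\in H^1_r$, and real linear functionals $z_\pm$, continuous on $H^{-1}$, such that*
$$z_\pm(-i\mathcal Lr)=\pm\mu z_\pm(r),\qquad z_+(Y)=1,\qquad z_-(Y)=z_\pm(iQ)=z_\pm(\Lambda)=0. \tag{2.4}$$
*There are also $c,C>0$ such that every $r$ as in Lemma 2.1 satisfies*
$$c\|r\|_{H^1}^2\le\langle\mathcal Lr,r\rangle+C\big(z_+(r)^2+z_-(r)^2\big). \tag{2.5}$$

*Proof.* On odd functions, the selfadjoint operator $SL_+S^*=(SS^*)^2-(p-1)SVS^*$ is a relatively compact perturbation of $(1-\partial_x^2)^2$. Its quadratic form is negative at $xQ$ by (2.2). By Weyl's theorem it has an eigenvalue $-\mu^2<0$, with a real odd eigenfunction $\psi\in\bigcap_kH^k$. Put $a_0=S^*\psi$ and $b_0=-\mu^{-1}L_+a_0$. Then $Sb_0=\mu\psi$, so
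$$L_+a_0=-\mu b_0,\qquad L_-b_0=\mu a_0,\qquad\langle a_0,b_0\rangle=\mu\|\psi\|_{L^2}^2>0.$$
Normalize $\psi$ so that $Y=a_0+ib_0$ has unit $H^1$ norm, and set
$$z_\pm(a+ib)=\frac{\langle a,b_0\rangle\pm\langle b,a_0\rangle}{2\langle a_0,b_0\rangle}.$$
The first identity in (2.4) and the values at $Y$ are immediate. The remaining values follow from that identity, since $\mathcal L(iQ)=0$ and $-i\mathcal L\Lambda=iQ$.

Now let $r=a+ib$. Since $\langle L_+a_0,a_0\rangle<0$, Lemma 2.2 shows that $\int Va_0\ne0$. So we can write $a=y+sa_0$ with $\int Vy=0$. By the same lemma,
$$\tfrac38\|y\|_{H^1}^2\le\langle L_+y,y\rangle=\langle L_+a,a\rangle+2\mu s\langle a,b_0\rangle-\mu s^2\langle a_0,b_0\rangle.$$
Therefore $c\|a\|_{H^1}^2\le\langle L_+a,a\rangle+C\langle a,b_0\rangle^2$. Lemma 2.1 gives $\|r\|_{H^1}^2\lesssim\|Sr\|^2_{L^2}\lesssim\|a\|_{H^1}^2+\langle L_-b,b\rangle$, and (2.5) follows. ∎

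We write $y\sim y_0$ if $y-y_0$ and its derivative decay exponentially as $x\to+\infty$. For $\lambda\geq0$ we put $k=\sqrt{\lambda-1}\in[0,\infty)\cup i(0,\infty)$.

**Lemma 2.4.** *Let $\lambda>0$, and let $a,b$ be even complex solutions of*
$$L_+a=\lambda b,\qquad L_-b=\lambda a. \tag{2.6}$$
*If $a\sim ce^{ikx}$ and $b\sim ce^{ikx}$ for some $c\in\mathbb C$, then $a=b=0$.*

*Proof.* Suppose first that $\lambda\le1$. Then $e^{ikx}$ is real, so we may take $a,b$ real. By (2.2) and Lemma 2.2, $\int V\zeta\neq0$. Choose $c_1,c_2$ so that $y_1=a+c_1\zeta$ and $y_2=b+c_2Q$ satisfy $\int Vy_j=0$. Using (2.6), $L_-Q=0$ and $\langle\zeta,Q\rangle=0$, we get
$$\begin{aligned}c_1^2\langle L_+\zeta,\zeta\rangle&=\langle L_+y_1-\lambda y_2,y_1\rangle+\langle L_-y_2-\lambda y_1,y_2\rangle\\&=\int(y_1'^2-pVy_1^2)+(y_2'^2-Vy_2^2)+(y_1^2+y_2^2-2\lambda y_1y_2)\ \ge\ \tfrac38\int(y_1'^2+y_2'^2).\end{aligned}$$
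There are no boundary terms, because $y_j$ is bounded and $y_j'$ decays. By (2.2), $c_1=0$ and $a=y_1$ is constant. As $\int Vy_1=0$, we get $a=0$, and then $b=0$.

Suppose next that $\lambda>1$. By (2.6), $\operatorname{Im}(a'\bar a+b'\bar b)$ is constant. It vanishes at $0$ and tends to $2k|c|^2$, so $c=0$. Again we may take $a,b$ real.

At infinity the exponents of (2.6) are $\pm ik$ and $\pm\kappa$, where $\kappa=\sqrt{1+\lambda}$. By (D), a nonzero decaying solution is a multiple of $e^{-\kappa x}((1,-1)+o(1))$. So if $(a,b)\ne0$, we may assume that $a>0>b$ on a maximal interval $(x_0,\infty)\subset(0,\infty)$.

Let $P=-Q'$, which is positive on $(0,\infty)$. Since $L_-Q=L_+P=0$, integration of the Wronskians from infinity gives, for $x\ge x_0$,
$$b'Q-bQ'=\lambda\int_x^\infty aQ>0,\qquad a'P-aP'=\lambda\int_x^\infty bP<0.$$
The first inequality excludes $x_0=0$, because $b$ and $Q$ are even. On $[x_0,\infty)$ the function $b/Q$ increases and $a/P$ decreases. Hence $a(x_0)>0>b(x_0)$, which contradicts maximality. ∎

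We now turn to modulation. Let
$$d(u)=\inf_{\theta\in\mathbb R}\|u-e^{i\theta}Q\|_{H^1},$$
and let $\delta>0$ be small, depending only on $p$. Implicit constants will not depend on $\delta$.

At $u=Q$, the Jacobian matrix of (1.3) with respect to $(\omega,\theta)$ is $-\langle\Lambda,Q\rangle I$. By the implicit function theorem, each $u\in H^1_r$ with $d(u)<\delta$ has a locally unique representation $u=e^{i\theta}(\phi_\omega+r)$ satisfying (1.3). It depends smoothly on $u$, and
$$|\omega-1|+\|r\|_{H^1}\approx d(u). \tag{2.7}$$
For $u$ near $Q$ we take $|\theta|\lesssim\|u-Q\|_{H^1}$. The conditions (1.3) are smooth also for $u\in H^{-1}$, so $\omega$ and $\theta$ are $C^1$ along a solution.

**Lemma 2.5.** *While a solution of (1.1) satisfies $d(u(t))<\delta$, we have*
$$ir_t=\mathcal Lr+\ell(t)r+F-f(r),\qquad\ell=\dot\theta-1, \tag{2.8}$$
*where $|\ell|\lesssim\delta$ and*
$$|\dot\omega|+|\dot\gamma|\lesssim\|r\|_{L^{2,-2}}^2,\qquad\|F\|_{H^{1,2}}\lesssim\delta\|r\|_{H^{1,-2}},\qquad\|f(r)\|_{H^1}\lesssim\|r\|_{L^\infty}^4\|r\|_{H^1}. \tag{2.9}$$

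*Proof.* Write $\phi=\phi_\omega$ and $N=f(\phi+r)-f(\phi)-f'(\phi)r$. Substitution of (1.2) gives (2.8) with
$$F=\dot\gamma\phi-i\dot\omega\partial_\omega\phi+\big(f'(Q)-f'(\phi)\big)r-\big(N-f(r)\big).$$
The symmetric operator $-\partial_x^2+\omega-f'(\phi)$ sends $i\phi$ to $0$ and $\partial_\omega\phi$ to $-\phi$. So, with $m=\langle\phi,\partial_\omega\phi\rangle$, differentiation of (1.3) yields
$$\begin{aligned}(m-\langle r,\partial_\omega\phi\rangle)\,\dot\omega+\langle ir,\phi\rangle\,\dot\gamma&=\langle iN,\phi\rangle,\\ (m+\langle r,\partial_\omega\phi\rangle)\,\dot\gamma-\langle r,i\partial_\omega^2\phi\rangle\,\dot\omega&=\langle N,\partial_\omega\phi\rangle.\end{aligned}$$
Since $|m|\approx1$ and $|N|\lesssim|r|^2$, this bounds $\dot\omega$, $\dot\gamma$ and $\ell=\omega-1+\dot\gamma$. Next,
$$N-f(r)=\int_0^1(1-s)\big[f''(\phi+sr)-f''(sr)\big](r,r)\,ds.$$
As $f\in C^4$ and $|\phi'|\lesssim\phi$, this function and its derivative are $O(\phi|r|(|r|+|r_x|))$. The bound on $F$ follows, since $|\omega-1|+\|r\|_{L^\infty}\lesssim\delta$. The bound on $f(r)$ follows from $p-1>4$. ∎

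## §3 Spacetime estimates for odd functions

In this section all spaces consist of functions that are odd in $x$. We set
$$\mathcal Z_T=L^2([0,T],L^{2,-2})\cap L^4([0,T],L^\infty).$$

**Lemma 3.1.** *(a) For $t\ne0$, the operator $e^{it\partial_x^2}:L^{2,2}\to L^{2,-2}$ is compact, is norm continuous in $t$, and has norm $\lesssim\langle t\rangle^{-3/2}$.*

*(b) If $iv_t+v_{xx}=g_1+g_2$ on $[0,T]$, then, uniformly in $T\le\infty$,*
$$\|v\|_{\mathcal Z_T}\lesssim\|v(0)\|_{L^2}+\|g_1\|_{L^2_tL^{2,2}}+\|g_2\|_{L^1_tL^2}.$$
*If the right side is finite for $T=\infty$, then $e^{-it\partial_x^2}v(t)$ converges in $L^2$ as $t\to+\infty$.*

*Proof.* On odd functions the kernel of $e^{it\partial_x^2}$ is
$$-i(4\pi it)^{-1/2}e^{i(x^2+y^2)/4t}\sin(xy/2t)=O(|t|^{-3/2}|x||y|).$$
After multiplication by $\langle x\rangle^{-2}\langle y\rangle^{-2}$, it is Hilbert–Schmidt with norm $\lesssim|t|^{-3/2}$. It is continuous in that norm by dominated convergence. Together with unitarity, this proves (a).

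By (a) and Young's inequality, $g\mapsto\int e^{i(t-s)\partial_x^2}g(s)\,ds$ is bounded from $L^2_tL^{2,2}$ to $L^2_tL^{2,-2}$, with or without the restriction $s<t$. The $TT^*$ argument then gives
$$\Big\|\int e^{-is\partial_x^2}g(s)\,ds\Big\|_{L^2}\lesssim\|g\|_{L^2_tL^{2,2}},\qquad\|e^{it\partial_x^2}h\|_{L^2_tL^{2,-2}}\lesssim\|h\|_{L^2}.$$
The second inequality, (B) and Minkowski's inequality bound the contributions of $v(0)$ and $g_2$. The first inequality, (B) and (C) bound the contribution of $g_1$ in $L^4_tL^\infty$. The first inequality on intervals $[t,t']$ also gives the convergence. ∎

Define the real linear operator
$$Kw=\tfrac{p-3}{p+1}Vw-(p-1)S(VJ\operatorname{Re}w).$$
It is bounded from $L^{2,-2}$ to $L^{2,2}$, because $S(VJw)=Vw+V'Jw$. In §5 we shall see that $w=Sr$ solves an equation of the form
$$iw_t=(-\partial_x^2+1+\ell(t))w+Kw+F_1+F_2. \tag{3.1}$$

**Proposition 3.2.** *There is $\eta>0$ with the following property. Let $\ell$ be real and continuous with $|\ell|\le\eta$, and let $w\in C([0,T],L^2)$ solve (3.1). Then, uniformly in $\ell$ and $T<\infty$,*
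$$\|w\|_{\mathcal Z_T}\lesssim\|w(0)\|_{L^2}+\|w(T)\|_{L^2}+\|F_1\|_{L^2_tL^{2,2}}+\|F_2\|_{L^1_tL^2}. \tag{3.2}$$

*Proof. Step 1: removal of $\ell$.* Extend $w$, $F_1$, $F_2$ and $\ell$ by zero outside $[0,T]$. Put
$$\mathcal U(t,s)=e^{i(t-s)(\partial_x^2-1)-i\int_s^t\ell},\qquad D_\ell g(t)=i\int_{-\infty}^t\mathcal U(t,s)g(s)\,ds.$$
Duhamel's formula gives, for all $t\in\mathbb R$,
$$w+D_\ell Kw=1_{t\ge0}\,\mathcal U(t,0)w(0)-1_{t>T}\,\mathcal U(t,T)w(T)-D_\ell(F_1+F_2).$$
Scalar phases do not affect Lemma 3.1. So the right side is bounded in $L^2(\mathbb R,L^{2,-2})$ by a constant times the right side of (3.2). Moreover, by Lemma 3.1(a),
$$\|D_\ell-D_0\|_{L^2_tL^{2,2}\to L^2_tL^{2,-2}}\lesssim\int_0^\infty\langle t\rangle^{-3/2}\min(1,\eta t)\,dt\lesssim\eta^{1/2}.$$
For small $\eta$, the $L^2_tL^{2,-2}$ part of (3.2) therefore follows from
$$\|w\|_{L^2(\mathbb R,L^{2,-2})}\lesssim\|w+D_0Kw\|_{L^2(\mathbb R,L^{2,-2})}. \tag{3.3}$$
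The $L^4_tL^\infty$ part then follows from Lemma 3.1(b), applied to $e^{i\int_0^t(1+\ell)}w$. It remains to prove (3.3).

*Step 2: Fourier transform in time.* Write $Kw=K_1w+K_2\bar w$, where $K_2=-\sigma SVJ$ and $K_1=\frac{p-3}{p+1}V+K_2$. For $\lambda\in\mathbb R$ define
$$R_\pm(\lambda)=\pm i\int_0^\infty e^{i\lambda t}e^{\pm it(\partial_x^2-1)}dt,\qquad M(\lambda)=\begin{pmatrix}R_+K_1&R_+K_2\\R_-K_2&R_-K_1\end{pmatrix}.$$
On pairs $(w,\bar w)$, the transform $\int e^{i\lambda t}(\cdot)\,dt$ turns $I+D_0K$ into multiplication by $I+M(\lambda)$.

By Lemma 3.1(a), $M$ is the Fourier transform of an integrable function with values in the compact operators on $(L^{2,-2})^2$. Hence $M(\lambda)$ is compact, is norm continuous, and tends to $0$ as $|\lambda|\to\infty$. If every $I+M(\lambda)$ is injective, the Fredholm alternative gives uniformly bounded inverses, and Plancherel's theorem gives (3.3).

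*Step 3: injectivity.* Let $(v_+,v_-)\in\ker(I+M(\lambda))$. Since $(\bar v_-,\bar v_+)\in\ker(I+M(-\lambda))$, we may assume $\lambda\ge0$. Inserting $e^{-\varepsilon t}$ and letting $\varepsilon\downarrow0$ shows that $R_\pm=(-\partial_x^2+1\mp(\lambda+i0))^{-1}$. Explicitly, for $x>0$,
$$R_\pm h(x)=\int_0^\infty e^{ik_\pm\max(x,y)}\,\frac{\sin(k_\pm\min(x,y))}{k_\pm}\,h(y)\,dy,\qquad k_+=k,\quad k_-=i\sqrt{1+\lambda}.$$
When $k_+=0$, the quotient means $\min(x,y)$.

Since $e^{2|x|}K_jv_\pm\in L^2$, this formula shows that $v_+\sim ce^{ikx}$ for some $c$, and that $v_-\sim0$. We also have
$$(-\partial_x^2+1\mp\lambda)v_\pm+K_1v_\pm+K_2v_\mp=0.$$
Put $a=J(v_++v_-)$ and $\beta=v_+-v_-$. Adding and subtracting these equations and using (2.1), we get
$$SL_+a=\lambda\beta,\qquad S(S^*\beta-\lambda a)=0.$$
Thus $S^*\beta-\lambda a$ is a multiple of $Q$. Its integral against $Q$ vanishes, so $S^*\beta=\lambda a$.

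If $\lambda>0$, put $b=\lambda^{-1}L_+a$. Then $Sb=\beta$, so the even functions $a,b$ solve (2.6). Let $c'=c/(1+ik)$. Both $S(a-c'e^{ikx})$ and $S(b-c'e^{ikx})$ decay exponentially at $+\infty$. By (2.3), $a\sim c'e^{ikx}$ and $b\sim c'e^{ikx}$. Lemma 2.4 gives $a=b=0$, and so $\beta=0$.

If $\lambda=0$, then $Q\beta$ is constant and odd, so $\beta=0$. Also $L_+a$ is a multiple of $Q$, and $\int\Lambda L_+a=-\int Qa=0$. By (2.2), $L_+a=0$. Since $a$ and $a'$ are bounded, the constant Wronskian of $a$ and $Q'$ is zero. Hence $a$ is an even multiple of the odd function $Q'$, so $a=0$.

In both cases $v_\pm=\frac12(Sa\pm\beta)=0$. ∎

## §4 Trapped solutions and the set $X$

Let $u$ solve (1.1) with $d_0:=d(u_0)<\delta$. Let $[0,T^*)$ be the largest interval on which $u$ exists and $d(u(t))<\delta$. We call $u_0$ *trapped* if $T^*=\infty$.

**Proposition 4.1.** *(a) If $u_0$ is trapped, then $d(u(t))\lesssim d_0$ for all $t\ge0$.*

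*(b) For each small $h\in H^1_r$ with $z_+(h)=0$, there is a real $s(h)$ with $|s(h)|\lesssim\|h\|_{H^1}$ such that $Q+h+s(h)Y$ is trapped.*

*Proof.* We work on $[0,T^*)$ and write $z_\pm=z_\pm(r(t))$. By (1.3) and conservation of mass,
$$\|\phi_\omega\|_{L^2}^2+\|r\|_{L^2}^2=\|Q\|_{L^2}^2+O(d_0).$$
So (2.2) gives $|\omega-1|\lesssim d_0+\|r\|_{L^2}^2$.

Next, $E(Q+v)=E(Q)+\frac12\langle\mathcal Lv,v\rangle+O(\|v\|_{H^1}^3)$. Thus $E(u(t))=E(u_0)=E(Q)+O(d_0^2)$. Taking $v=r+\phi_\omega-Q$, we obtain
$$|\langle\mathcal Lr,r\rangle|\lesssim d_0^2+d_0\|r\|_{H^1}+\|r\|_{H^1}^3.$$
By (2.5) and (2.7),
$$d(u(t))\lesssim d_0+|z_+|+|z_-|. \tag{4.1}$$
Lemma 2.5 and (2.4) give $|\dot z_\pm\mp\mu z_\pm|\lesssim\delta\|r\|_{H^1}$. For small $\delta$ it follows that
$$|\dot z_\pm\mp\mu z_\pm|\le\tfrac\mu2\max\big(|z_+|,|z_-|,\tfrac12d_0\big). \tag{4.2}$$

Say that $u$ is *ejected* if at some time $t<T^*$
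$$|z_+|>\max\big(|z_-|,\tfrac12d_0\big). \tag{4.3}$$
While (4.3) holds, (4.2) gives
$$\frac d{dt}|z_+|\ge\frac\mu2|z_+|,\qquad\frac d{dt}(z_+^2-z_-^2)\ge\mu z_+^2+2\mu z_-^2-\mu|z_+z_-|\ge0.$$
So (4.3) persists up to $T^*$, and $z_+$ keeps its sign and grows exponentially. Since $|z_+|\lesssim\delta$, an ejected solution has $T^*<\infty$.

Suppose that $u$ is not ejected. Then by (4.2), $|z_-|$ decreases whenever it exceeds $\frac12d_0$. Hence $|z_\pm|\le\max(|z_-(0)|,\frac12d_0)\lesssim d_0$, and (4.1) gives $d(u(t))\lesssim d_0$ on $[0,T^*)$. This proves (a). By (A), it also shows that for $d_0\ll\delta$ a solution that is not ejected is trapped.

To prove (b), put $s(0)=0$ and let $h\neq0$. Consider the data $u_0=Q+v$, where $v=h+sY$ and $s$ lies in the interval $|s|\le C_1\|h\|_{H^1}$. We have
$$r(0)=v-(\omega(0)-1)\Lambda-i\theta(0)Q+O(\|v\|_{H^1}^2).$$
Therefore, by (2.4),
$$z_+(0)=s+O(\|v\|_{H^1}^2),\qquad z_-(0)=O(\|h\|_{H^1}+\|v\|_{H^1}^2),\qquad d_0\le|s|+\|h\|_{H^1}.$$
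Fix $C_1$ large and then take $h$ small. At the two endpoints of the interval, (4.3) holds at $t=0$, with opposite signs of $z_+$.

Consider the two sets of $s$ for which $u$ is ejected with $z_+>0$ and with $z_+<0$. They are nonempty and disjoint, and they are relatively open by continuous dependence. They cannot cover the interval. Let $s(h)$ be the least $s$ that lies in neither. ∎

Equation (1.1) is invariant under $u(t)\mapsto e^{i\gamma}u(\nu t)^\nu$, where $v^\nu(x)=\nu^{1/(p-1)}v(\sqrt\nu\,x)$ denotes rescaling by $\nu>0$. We have
$$\|v^\nu\|_{L^2}^2=\nu^{\frac{5-p}{2(p-1)}}\|v\|_{L^2}^2.$$
So each $v\ne0$ has exactly one rescaling $v^\sharp$ with the mass of $Q$. Define
$$X=\big\{u_0\in H^1_r\setminus\{0\}:\ u(t)\text{ exists and }d(u(t)^\sharp)<\delta/4\text{ for all }t\ge0\big\}.$$
This set contains $G$. It is invariant under the flow, under rescaling and under phase rotation.

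**Lemma 4.2.** *If $d_0=d(u_0)$ is small enough, then $u_0\in X$ if and only if $u_0$ is trapped.*

*Proof.* By conservation of mass, $u(t)^\sharp=u(t)^\nu$ for a constant $\nu=1+O(d_0)$. Rescaling by $\nu$ or $\nu^{-1}$ has norm at most $2$ on $H^1$, and it moves $Q$ by $O(d_0)$. Hence
$$d(u(t))\le2d(u(t)^\sharp)+Cd_0,\qquad d(u(t)^\sharp)\le2d(u(t))+Cd_0.$$
The first inequality shows that $u_0\in X$ is trapped. The second, with Proposition 4.1(a), gives the converse. ∎

## §5 Proof of Theorem 1.1

The first two assertions were noted after the definition of $X$. The symmetries preserve $X$ and (1.2)–(1.3), and they change norms by factors that depend only on $\omega_0$. So in the last two assertions we may take $g_0=Q$. The third then follows from Proposition 4.1(b) and Lemma 4.2, with the hyperplane $Q+\{h\in H^1_r:z_+(h)=0\}$.

For the fourth, let $u_0\in X$ with $\|u_0-Q\|_{H^1}<\epsilon<\epsilon_0$, where $\epsilon_0$ is small. By Lemma 4.2, Proposition 4.1(a) and (2.7), the decomposition (1.2)–(1.3) holds for all $t\geq0$, and
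$$|\gamma(0)|+|\omega(t)-1|+\|r(t)\|_{H^1}\lesssim\epsilon. \tag{5.1}$$

*Spacetime bound.* The function $w=Sr$ is odd and continuous in $L^2$, with $\|w(t)\|_{L^2}\lesssim\epsilon$. By (2.1),
$$S\mathcal Lr=SS^*w-(p-1)S(V\operatorname{Re}r).$$
So applying $S$ to (2.8) gives (3.1) with
$$F_1=SF-(p-1)c_1V'Q,\qquad F_2=-Sf(r),$$
where $c_1(t)$ is as in Lemma 2.1. By that lemma and (2.9),
$$\|F_1\|_{L^{2,2}}\lesssim\delta\|w\|_{L^{2,-2}},\qquad\|F_2\|_{L^2}\lesssim\epsilon\|r\|_{L^\infty}^4\lesssim\epsilon\|w\|_{L^\infty}^4.$$
Both left sides are bounded in time by (5.1). Proposition 3.2 therefore shows that $n(T)=\|w\|_{\mathcal Z_T}$ is finite, and that
$$n(T)\le C\big(\epsilon+\delta\,n(T)+\epsilon\,n(T)^4\big).$$
We may assume $C\delta\le\frac12$ and $4C\epsilon_0<1$. Then $n(T)\le1$ implies $n(T)\le4C\epsilon<1$. Since $n$ is continuous and $n(0)=0$, we conclude that $\|w\|_{\mathcal Z_\infty}\le4C\epsilon$. Lemma 2.1 and (2.9) now give
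$$\|r\|_{L^4(\mathbb R_+,L^\infty)}\lesssim\epsilon,\qquad\int_0^\infty(|\dot\omega|+|\dot\gamma|)\,dt\lesssim\epsilon^2.$$
With (5.1), this proves (1.4) and the convergence of $(\omega(t),\gamma(t))$.

*Scattering.* Since $\dot\theta=1+\ell$, the function $v=e^{i\theta}w$ solves
$$iv_t+v_{xx}=e^{i\theta}(Kw+F_1)+e^{i\theta}F_2.$$
By Lemma 3.1(b), there is an odd $w_\infty$ with $\|w_\infty\|_{L^2}\lesssim\epsilon$ such that
$$e^{i\theta(t)}w(t)=e^{it\partial_x^2}w_\infty+o_{L^2}(1). \tag{5.2}$$
Define $r_\infty$ by
$$\hat r_\infty(\xi)=\frac{\hat w_\infty(\xi)}{i\xi+\operatorname{sgn}\xi}.$$
Then $r_\infty$ is even, and $\|r_\infty\|_{H^1}=\|w_\infty\|_{L^2}\lesssim\epsilon$.

Apply (1.6) to $r_\infty$, $r_\infty'$ and $w_\infty$. In the variable $\xi=x/2t$ we have $\tanh(\sigma x)=\tanh(2\sigma t\xi)\to\operatorname{sgn}\xi$. By dominated convergence,
$$Se^{it\partial_x^2}r_\infty=e^{it\partial_x^2}w_\infty+o_{L^2}(1).$$
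Hence $\rho(t)=e^{i\theta(t)}r(t)-e^{it\partial_x^2}r_\infty$ satisfies $\|S\rho(t)\|_{L^2}\to0$.

Formula (1.6) also shows that free $L^2$ solutions tend to $0$ in $L^{2,-2}$. By (5.2) and Lemma 2.1, so does $r(t)$, and therefore so does $\rho(t)$. Finally, $S^*S=L_-$ gives
$$\|\rho(t)\|_{H^1}^2=\|S\rho(t)\|_{L^2}^2+\int V|\rho(t)|^2\longrightarrow0.$$
This is (1.5). ∎
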